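\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\bu}{\bm u}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\nil}{\mathfrak n}

\begin{document}
\title{Classification of the Reciprocal Links between Coupled KdV Systems
and Generalized Harry Dym Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all systems $\bu_t=A\bu_{yyy}+B(\bu,\bu_y)$, with any number of
components, which arise from a generalized Harry Dym system by a reciprocal
transformation followed by a nondegenerate Miura map. Integrability is not
assumed, and the order and form of the Harry Dym system are arbitrary. For
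invertible $A$ such a link exists if and only if
$\bu_t=(\partial_y^3+2\bu\,\partial_y+\bu_y)A\bu$ in a commutative associative
algebra which is not nilpotent, and we list all the links. This decides
Popowicz's problem for the systems classified by Foursov. The five
non-symmetrical systems have exactly eleven links, each with a Lax
representation in the Dym hierarchy. The Ito system has none, but a degenerate
Miura map connects it with a two-component Harry Dym equation.
\end{abstract}

\section{Introduction}

The symmetry approach has produced several lists of integrable two-component
evolution equations, see \cite{fours2,fours1,mb,mnw}. Once such a list is known,
one wants to know which transformations relate its members to other equations.
We study this question for the systems of KdV type
\begin{equation}\label{kdv}
 \bu_t=A\bu_{yyy}+B(\bu,\bu_y),\qquad \bu\in V=\CC^N,
\end{equation}
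where $A$ is a constant matrix and $B$ is a constant bilinear map.

For $N=2$ Foursov found twelve systems with higher symmetries which are
symmetrical, that is invariant under $u\leftrightarrow v$ \cite{fours2}. His
second list \cite{fours1}, called non-symmetrical in \cite{pop}, contains the
Hirota--Satsuma \cite{hs}, Ito \cite{ito} and Drinfeld--Sokolov \cite{ds} systems
\begin{align}
 u_t&=u_{yyy}+6uu_y-12vv_y, & v_t&=-2v_{yyy}-6uv_y,\label{HS}\\
 u_t&=u_{yyy}+3uu_y+3vv_y, & v_t&=(uv)_y,\label{Ito}\\
 u_t&=u_{yyy}+2vu_y+uv_y, & v_t&=uu_y,\label{DS}
\end{align}
a system discovered by Foursov himself,
\begin{equation}\label{F4}
\begin{aligned}
 u_t&=u_{yyy}+v_{yyy}+2vu_y+2uv_y,\\
 v_t&=v_{yyy}-9uu_y+6vu_y+3uv_y+2vv_y,
\end{aligned}
\end{equation}
and a second system of Drinfeld and Sokolov,
\begin{equation}\label{F5}
\begin{aligned}
 u_t&=4u_{yyy}+3v_{yyy}+4uu_y+vu_y+2uv_y,\\
 v_t&=3u_{yyy}+v_{yyy}-4vu_y-2uv_y-2vv_y .
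\end{aligned}
\end{equation}

A reciprocal transformation and the Miura map take the Harry Dym (HD) equation to
the KdV equation \cite{ibra}. Sakovich \cite{sak} extended this chain to two
components and took the generalized HD system of \cite{pop03} to \eqref{HS}.
Popowicz \cite{pop} found three more chains of the same kind, starting from
products of Lax operators. They end at \eqref{DS}, at \eqref{F5} and at one
symmetrical system. He asked how the other systems of the two lists are related
to generalized HD equations. He also reported that the direct approach, which
starts from the KdV side with a general ansatz, gives an intractable algebraic
system.

Here we solve the direct problem, for every $N$. The idea is to read the
quadratic part of the unknown Miura map as a commutative multiplication on $V$.
The determining equations then become identities for its associator
(Theorem~\ref{main}). If $\operatorname{rank}A\ge N-1$ they say that the
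multiplication is associative, and all links can be enumerated
(Theorem~\ref{list}). There is one link for each character of the algebra, and
further links occur in seven exceptional cases. For $N=2$ this decides the
existence of a link for every system \eqref{kdv}, so for both of Foursov's lists.

The description of coupled KdV systems by algebras is familiar from the work of
Svinolupov \cite{svin}. The Miura map over a Frobenius algebra is due to
Balinskii and Novikov \cite{bn}, see also \cite{str}. Commutative associative and
Novikov algebras are used in \cite{kon,bms} to build multi-component HD
hierarchies from Hamiltonian pairs. Modifications of particular integrable
systems \eqref{kdv} are known from \cite{wil,ds2,mb}. What we add is the proof
that the algebraic structure is necessary for a link, the enumeration of the
links, and the resulting HD systems.

Section 2 defines the links and presents the HD systems attached to
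\eqref{HS}--\eqref{F5}. Section 3 contains the classification for arbitrary $N$,
and Section 4 applies it to two components. The Lax representations are derived
in Section 5. We end with some remarks.

\section{Generalizations of the Harry Dym equation}

All considerations are local and over $\CC$. A differential function is an
analytic function of the fields and of finitely many of their spatial
derivatives. Consider an evolution system for $a\neq0$ and $b=(b_2,\dots,b_N)$,
\begin{equation}\label{hd}
 a_t=a^2k_x,\qquad b_t=K,
\end{equation}
where $k$ and $K$ are arbitrary differential functions. The form
$dy=a^{-1}dx-k\,dt$ is closed. It defines the reciprocal transformation
\begin{equation}\label{rec}
 x=p(y,t),\quad a=p_y,\quad b=q(y,t),\qquad
 \partial_y=a\partial_x,\quad \partial_t|_y=\partial_t|_x+k\partial_y .
\end{equation}
We follow it by a Miura map
\begin{equation}\label{miu}
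 \bu=PF_y+Q(F),\qquad F=(p_{yy}/p_y,\;q_y)^T,\qquad \det P\ne0,
\end{equation}
where $P$ is a constant matrix and $Q$ is a homogeneous quadratic map.

\begin{definition}
The chain \eqref{hd}--\eqref{miu} is a \emph{link} of the system \eqref{kdv} if
\eqref{kdv} holds identically by virtue of \eqref{hd}. We then call \eqref{hd} an
\emph{HD partner} of \eqref{kdv}. We identify links which differ by adding
constant multiples of $t$ to $x$ and $b$, or by an invertible linear change of
$(\ln a,b)$ which fixes $a$. A link with $k=0$ is \emph{trivial}.
\end{definition}

The four chains of \cite{sak,pop} are links in this sense. For $N=1$ the
classical example is
\begin{equation}
 k=\rho:=aa_{xx}-\tfrac12a_x^2,\qquad u=F_y-\tfrac12F^2,
\end{equation}
which links $a_t=a^3a_{xxx}$ with $u_t=u_{yyy}+3uu_y$.

Now put $\sigma=c_{xx}/c-\frac32c_x^2/c^2$ and consider the family
\begin{equation}\label{fam}
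 a_t=\kappa_1a^3a_{xxx}+\kappa_2a^2(a^2\sigma)_x,\qquad
 c_t=\big(ac\,(\kappa_3\rho+\kappa_4a^2\sigma)\big)_x .
\end{equation}
We shall need the following six members. The last two columns are used for the
Lax representation.
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rrrr|c|r}
 \text{KdV system}&\kappa_1&\kappa_2&\kappa_3&\kappa_4&(m,n)&\tau\\ \hline
 \eqref{HS}&1&\frac32&0&-2&(2,2)&4\\
 \eqref{DS}&0&-\frac12&0&1&(3,3)&-\frac12\\
 \eqref{F4}&\frac52&-\frac32&\frac32&-\frac12&(3,-2)&1\\
 \eqref{F4}&4&6&-\frac32&-2&(2,-3)&1\\
 \eqref{F5}&\frac52&-\frac32&-\frac{15}2&\frac52&(3,2)&-5\\
 \eqref{F5}&-5&-6&\frac{15}2&10&(2,3)&-5
\end{array}
\end{equation}
We shall also need the symmetrical system
\begin{equation}\label{ds3}
 w_{1,t}=-\tfrac12w_1^2\big(w_1(w_2/w_1)_x\big)_{xx},\qquad
 w_{2,t}=-\tfrac12w_2^2\big(w_2(w_1/w_2)_x\big)_{xx},
\end{equation}
and the system
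\begin{equation}\label{itohd}
 a_t=a^3a_{xxx}-\tfrac32a^2(a^2b_x^2)_x,\qquad b_t=-ab_x,
\end{equation}
which is the HD equation when $b$ is constant.

\begin{theorem}\label{five}
\begin{enumerate}
\item[(i)] The system \eqref{F4} has exactly two links. Its partners are given in
\eqref{tab}.
\item[(ii)] Each of \eqref{HS}, \eqref{DS}, \eqref{F5} has exactly three links.
Two of them have the partners given in \eqref{tab}; for \eqref{HS} and \eqref{DS}
these two partners coincide. The third link is that of \cite{sak} for \eqref{HS}
and that of \cite{pop} for \eqref{F5}. For \eqref{DS} it has the partner
\eqref{ds3}.
\item[(iii)] Each of these partners has a Lax representation
\begin{equation}\label{dym}
 \cL_t=\tau\big[(\cL^{3/(m+n)})_{\ge2},\cL\big],
\end{equation}
where $\cL$ has order $m+n$ and the subscript keeps the terms with
$\partial_x^j$, $j\ge2$.
\item[(iv)] The Ito system \eqref{Ito} has no link. It follows from \eqref{itohd}
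by the transformation \eqref{rec} and an inhomogeneous Miura map with
$\operatorname{rank}P=1$.
\end{enumerate}
\end{theorem}

The first two rows of \eqref{tab} correspond to the other two links of
\cite{pop}. The last four rows and the links of \eqref{ds3} and \eqref{itohd} are
new as far as we know. Parts (i), (ii) and (iv) are proved in Section 4, and part
(iii) in Section 5.

\section{Reciprocal links}

In this section $\partial=\partial_y$, and a prime denotes the total
$y$-derivative. Put $\varphi=P(\ln a,b)^T$ and $f=\varphi'$. Then
\begin{equation}\label{norm}
 \bu=f'-\tfrac12f\circ f,\qquad a=e^{\alpha(\varphi)},
\end{equation}
where $\circ$ is a commutative bilinear multiplication on $V$ and $\alpha\ne0$ is
a linear form. The pair $(\circ,\alpha)$ determines \eqref{miu} up to a linear
change of $(\ln a,b)$ which fixes $a$. We write $\xi^2=\xi\circ\xi$.

By \eqref{rec}, the differential functions in $x$ and in $y$ are the same. In the
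variables $y,t$ the system \eqref{hd} becomes $\varphi_t=M$, where $M$ is a
differential function, and its first equation becomes $a_t=(ka)'$. So a link is a
solution $M,k$ of
\begin{align}
 (\partial-f\circ)\,\partial M&=A\bu'''+B(\bu,\bu'),\label{e1}\\
 (\partial+\alpha(f))\,k&=\alpha(M).\label{e2}
\end{align}
Conversely, every solution gives a link, with the partner $\varphi_t|_x=M-kf$.

For $\xi,\eta,\zeta\in V$ define
\begin{gather*}
 (\xi,\eta,\zeta)=(\xi\circ\eta)\circ\zeta-\xi\circ(\eta\circ\zeta),\qquad
 \Omega(\xi,\eta,\zeta)=(\xi,\eta,A\zeta),\\
 \beta(\xi,\eta)=\alpha(\xi\circ A\eta)-\alpha(\xi)\,\alpha(A\eta).
\end{gather*}

\begin{theorem}\label{main}
The pair $(\circ,\alpha)$ belongs to a link of \eqref{kdv} if and only if, for
all $\xi,\eta$,
\begin{enumerate}
\item[(a)] $B(\xi,\eta)=2\,\xi\circ A\eta+\eta\circ A\xi$;
\item[(b)] $\Omega$ is alternating and $\Omega(\xi,\eta,\xi^2)=0$;
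\item[(c)] $\beta$ is symmetric and
$\beta(\xi,\xi^2)+\alpha(\xi)\beta(\xi,\xi)=0$.
\end{enumerate}
The link is then unique. With $f=a\varphi_x$ and $h=A\bu$, its HD partner is
\begin{equation}\label{partner}
 \varphi_t=ah_x+f\circ h-kf,\qquad k=\alpha(h)+\tfrac12\beta(f,f).
\end{equation}
\end{theorem}

\begin{proof}
We use $f'=\bu+\frac12f^2$ and $f''=\bu'+f\circ f'$. For any $h$ they give
\[
 (\partial-f\circ)\,\partial\,(\partial+f\circ)h
 =h'''+2\bu\circ h'+\bu'\circ h+(f,f',h)+(f,f,h').
\]
Write $M=(\partial+f\circ)A\bu+G$, and let $\widetilde B$ be the left side of (a)
minus its right side. Then \eqref{e1} is equivalent to
\begin{equation}\label{G}
 (\partial-f\circ)\,\partial G
 =\widetilde B(\bu,\bu')-\Omega(f,f',\bu)-\Omega(f,f,\bu').
\end{equation}
If $G$ has order $j$ in $\varphi$, the left side has order $j+2$. The right side
has order at most three, so $G=G(\varphi,f)$. The coefficient of $f''$ gives
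\[
 G_f\,\eta=\widetilde B(\bu,\eta)-\Omega(f,f,\eta).
\]
Only the term $\widetilde B(\bu,\eta)$ can depend on $f'$. Hence
$\widetilde B=0$, which is (a). It also follows that $G=E(f)+G_0(\varphi)$, where
$E$ is a homogeneous cubic with $E_f\,\eta=-\Omega(f,f,\eta)$.

We compute the second derivative of $E$ in two ways, from the last formula and
from the terms of \eqref{G} which are quadratic in $f'$:
\[
 E_{ff}(\eta,\eta)=-\Omega(\eta,f,\eta)-\Omega(f,\eta,\eta),\qquad
 E_{ff}(\eta,\eta)=-\Omega(f,\eta,\eta).
\]
Thus $\Omega(\eta,f,\eta)=0$. Euler's identity now gives $3E=-\Omega(f,f,f)=0$,
and so $\Omega(f,f,\eta)=0$. Therefore $\Omega$ is alternating. What is left of
\eqref{G} is
\[
 G_{0,\varphi}f'+G_{0,\varphi\varphi}(f,f)-f\circ G_{0,\varphi}f
 =\tfrac12\Omega(f,f',f^2).
\]
Comparing degrees in $f,f'$ we see that this holds if and only if $G_0$ is
constant and $\Omega(f,f',f^2)=0$. So \eqref{e1} is solvable exactly when (a) and
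(b) hold, and then $M=(\partial+f\circ)A\bu+G_0$.

Next write $k=\alpha(A\bu)+\widetilde k$. Equation \eqref{e2} becomes
\[
 (\partial+\alpha(f))\,\widetilde k=\beta(f,f')-\tfrac12\beta(f,f^2)+\alpha(G_0).
\]
As before $\widetilde k=\widetilde k(\varphi,f)$, and
$\widetilde k_f\,\eta=\beta(f,\eta)$. Hence $\beta$ is symmetric and
$\widetilde k=\frac12\beta(f,f)+k_0(\varphi)$. The remaining terms have degrees
0, 1 and 3 in $f$. They vanish if and only if $\alpha(G_0)=0$,
$k_0=\mathrm{const}\cdot e^{-\alpha(\varphi)}$, and the cubic identity in (c)
holds. Finally, $G_0$ and $k_0$ are removed by adding multiples of $t$ to $b$ and
to $x$.
\end{proof}

Condition (a) says that the KdV system is
\begin{equation}\label{alg}
 \bu_t=h'''+2\bu\circ h'+\bu'\circ h,\qquad h=A\bu .
\end{equation}
It is equivalent to
\begin{equation}\label{prod}
 3\,\xi\circ A\eta=2B(\xi,\eta)-B(\eta,\xi).
\end{equation}
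For invertible $A$ the multiplication, and with it the Miura map, is therefore
read off from the coefficients of the system.

\begin{lemma}\label{ass}
If $\operatorname{rank}A\ge N-1$, then (b) holds if and only if $\circ$ is
associative.
\end{lemma}

\begin{proof}
Associativity gives $\Omega=0$. Conversely, assume (b). In a commutative algebra
\[
 (\xi,\eta,\zeta)=-(\zeta,\eta,\xi),\qquad
 (\xi,\eta,\zeta)+(\eta,\zeta,\xi)+(\zeta,\xi,\eta)=0 .
\]
Hence
$(\xi,A\eta,\zeta)=\Omega(\xi,\zeta,\eta)-\Omega(\zeta,\xi,\eta)
=2\Omega(\xi,\zeta,\eta)$. Replacing $\zeta$ by $A\zeta$ we get
$\Omega(\xi,A\eta,\zeta)=2\Omega(\xi,A\zeta,\eta)$. Applied twice, this gives
$\Omega(\xi,A\eta,\zeta)=4\Omega(\xi,A\eta,\zeta)$, so both sides vanish. Thus
$\Omega$ descends to an alternating trilinear map on $V/AV$. This space has
dimension at most one, so $\Omega=0$. Now $(\xi,\eta,\zeta)$ is skew in
$\xi,\zeta$ and vanishes for $\zeta\in AV$. For the same reason it is zero.
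\end{proof}

It remains to solve (c). Let $\circ$ be associative. A \emph{character} is a
nonzero linear form $\chi$ with $\chi(\xi\circ\eta)=\chi(\xi)\chi(\eta)$. We
recall that the characters are linearly independent, that their common kernel is
the ideal $\nil$ of nilpotent elements, and that $V/\nil$ is a direct sum of
copies of $\CC$. There are no characters exactly when $V$ is nilpotent. For a
character $\chi_i$ the fields $U_i=\chi_i(\bu)$ and $h_i=\chi_i(A\bu)$ satisfy
\begin{equation}\label{vir}
 U_{i,t}=J(U_i)h_i,\qquad J(U)=\partial^3+2U\partial+U' .
\end{equation}
We call a link \emph{ordinary} if $\beta=0$ and \emph{exceptional} otherwise.

\begin{theorem}\label{list}
Let $\circ$ be associative. The links of \eqref{alg} with this multiplication are
as follows.
\begin{enumerate}
\item[(i)] Every character $\alpha$ gives an ordinary link. If $A$ is invertible,
there are no other ordinary links.
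\item[(ii)] A form $\alpha$ gives an exceptional link if and only if there are
distinct characters $\chi_1,\dots,\chi_r$ such that
$\alpha=\sum_{i\le r}\alpha_i\chi_i$, $h_i=\sum_{j\le r}A_{ij}U_j$ for $i\le r$,
and the pair $(\alpha_i)$, $(A_{ij})$ is one of the following seven, up to a
nonzero factor in the matrix:
\begin{gather*}
 (-1):\ (1);\qquad
 (-\tfrac12,-\tfrac12):\begin{pmatrix}1&-3\\-3&1\end{pmatrix};\qquad
 (-1,-1):\begin{pmatrix}1&-1\\-1&1\end{pmatrix};\\
 (-1,-\tfrac12):\begin{pmatrix}8&-3\\-12&2\end{pmatrix};\qquad
 (-1,-\tfrac12,-\tfrac12):\begin{pmatrix}2&-1&-1\\-2&0&2\\-2&2&0\end{pmatrix};\\
 (-\tfrac12,-\tfrac12,-\tfrac12):
 \begin{pmatrix}
 \theta_1&\theta_2+5\theta_3&\theta_3+5\theta_2\\
 \theta_1+5\theta_3&\theta_2&\theta_3+5\theta_1\\
 \theta_1+5\theta_2&\theta_2+5\theta_1&\theta_3
 \end{pmatrix};\\
 (-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12):
 \begin{pmatrix}
 0&\theta_1&\theta_2&\theta_3\\ \theta_1&0&\theta_3&\theta_2\\
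 \theta_2&\theta_3&0&\theta_1\\ \theta_3&\theta_2&\theta_1&0
 \end{pmatrix}.
\end{gather*}
Here $\theta_1+\theta_2+\theta_3=0$ and not all $\theta_i$ vanish.
\item[(iii)] A nontrivial link exists if and only if $\chi A\ne0$ for some
character $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from the definition of $\beta$.

(ii) Let (c) hold with $\beta\neq0$. We first show that $\alpha(\nil)=0$.
Differentiating the cubic identity at $\xi$ in the direction $\zeta$ gives
\begin{equation}\label{pol}
 \beta(\zeta,\xi^2)+2\beta(\xi,\xi\circ\zeta)+\alpha(\zeta)\beta(\xi,\xi)
 +2\alpha(\xi)\beta(\xi,\zeta)=0 .
\end{equation}
Suppose that $\alpha(\nil)\ne0$, and take the largest $j$ with
$\alpha(\nil^j)\ne0$. The ideal $I=\nil^{j+1}$ lies in $\ker\alpha$, so
$\beta(I,V)=0$. The algebra acts on $\nil^j/I$ through $V/\nil$, which is spanned
by commuting idempotents. So $\nil^j/I$ is spanned by common eigenvectors, and we
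can choose $\zeta\in\nil^j$ with
\[
 \alpha(\zeta)\ne0,\qquad V\circ\zeta\subset\CC\zeta+I,\qquad \zeta^2\in I .
\]
The cubic identity at $\zeta$ gives $\beta(\zeta,\zeta)=0$. Then \eqref{pol},
with $\xi$ and $\zeta$ exchanged, gives $\beta(\zeta,V)=0$. Now \eqref{pol}
itself reduces to $\alpha(\zeta)\beta(\xi,\xi)=0$. Hence $\beta=0$, a
contradiction.

Thus $\alpha=\sum_{i\le r}\alpha_i\chi_i$ with all $\alpha_i\ne0$, and
$\beta=\sum_i\alpha_i\,\chi_i\otimes(\chi_iA-\alpha A)$. Since $\beta$ is
symmetric, $\beta=\sum_{i,j\le r}\beta_{ij}\,\chi_i\otimes\chi_j$ with
$\beta_{ij}=\beta_{ji}$. The cubic identity is equivalent to
\begin{equation}\label{cub}
\begin{gathered}
 (1+\alpha_j)\beta_{jj}=0,\qquad (1+2\alpha_j)\beta_{ij}+\alpha_i\beta_{jj}=0,\\
 \alpha_i\beta_{jl}+\alpha_j\beta_{il}+\alpha_l\beta_{ij}=0
\end{gathered}
\end{equation}
for distinct $i,j,l$. If the $i$-th row of $(\beta_{ij})$ vanished, the last two
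equations would give $\beta=0$. So no row vanishes, and the first two equations
leave two possibilities for each $j$:
\[
 \alpha_j=-\tfrac12,\ \ \beta_{jj}=0,\qquad\text{or}\qquad
 \alpha_j=-1,\ \ \beta_{jj}\ne0,\ \ \beta_{ij}=\alpha_i\beta_{jj}\ \ (i\ne j).
\]

Suppose that some $\alpha_j$ equals $-1$, say $\alpha_1$. Rescale $A$ so that
$\beta_{11}=1$. Then $\beta_{1i}=\alpha_i$ for $i>1$, and the third equation
gives $\beta_{jl}=2\alpha_j\alpha_l$ for distinct $j,l>1$. For three distinct
indices greater than 1 it would give $6\alpha_i\alpha_j\alpha_l=0$, so $r\le3$.
If also $\alpha_2=-1$, then $\beta_{22}=1$. In that case $r=3$ is impossible,
because it requires $\alpha_3=\beta_{23}=-2\alpha_3$. We are left with
$(\alpha_i)=(-1)$, $(-1,-1)$, $(-1,-\frac12)$, $(-1,-\frac12,-\frac12)$. In each
case $\beta$ has been determined, and it satisfies \eqref{cub}.

Suppose that all $\alpha_j=-\frac12$. Then \eqref{cub} says that $\beta_{jj}=0$
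and $\beta_{ij}+\beta_{jl}+\beta_{il}=0$. In particular $r\ge2$. For $r=2$ the
entry $\beta_{12}$ is free. For $r=3$ put
$(\beta_{23},\beta_{13},\beta_{12})=(\theta_1,\theta_2,\theta_3)$. For $r\ge4$ we
add the equations for the triples $123$, $124$ and subtract those for $134$,
$234$. This gives $\beta_{12}=\beta_{34}$, and the same holds for any two
disjoint pairs. For $r=4$ we find that $(\beta_{ij})$ is the last matrix of the
list. For $r\ge5$ we get $\beta_{12}=\beta_{34}=\beta_{35}=\beta_{45}$, so
$3\beta_{12}=0$. The same holds for every entry, and this case is excluded.

Finally, $\chi_iA-\alpha A=\sum_j(\beta_{ij}/\alpha_i)\chi_j$. In all the cases
found $\sum\alpha_l\ne1$, so multiplying by $\alpha_i$ and summing determines
$\alpha A$. These relations are therefore equivalent to
\[
 \chi_iA=\sum_jA_{ij}\chi_j,\qquad
 A_{ij}=\frac{\beta_{ij}}{\alpha_i}+\frac{\sum_l\beta_{lj}}{1-\sum_l\alpha_l}.
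\]
Inserting the solutions of \eqref{cub} gives the seven matrices. Conversely, each
matrix gives back a nonzero symmetric solution of \eqref{cub}.

(iii) If $\chi A\ne0$, take $\alpha=\chi$. Suppose instead that $AV\subset\nil$.
Then $\beta=0$ for every combination $\alpha$ of characters, so by (ii) all links
are ordinary. For an ordinary link $\alpha(A\eta)$ is an eigenvalue of the
multiplication by the nilpotent element $A\eta$. Hence $\alpha A=0$ and $k=0$.
\end{proof}

For invertible $A$ we have $\alpha A\ne0$, so every link is nontrivial. Combining
the three results we obtain the criterion.

\begin{corollary}\label{crit}
A system \eqref{kdv} with $\det A\ne0$ has an HD partner if and only if
\[
 \xi\circ\eta=\tfrac13\big(2B(\xi,A^{-1}\eta)-B(A^{-1}\eta,\xi)\big)
\]
is commutative, associative and not nilpotent.
\end{corollary}

The restriction to quadratic $Q$ does not affect this criterion.

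\begin{proposition}\label{anyQ}
Suppose that \eqref{kdv} follows from a chain \eqref{hd}--\eqref{miu} in which
$Q$ is an arbitrary analytic map. Then $B(\xi,\xi)=0$ for all $\xi\in\ker A$. If
$\det A\ne0$, the system has a link with homogeneous quadratic $Q$.
\end{proposition}

\begin{proof}
Write $\bu=f'+Q(f)$ and $M=(\partial-Q_f)A\bu+G$. In \eqref{e1} the operator
$\partial-f\circ$ is replaced by $\partial+Q_f$. As in the proof of
Theorem~\ref{main} we get $G=G(\varphi,f)$, and the coefficient of $f''$ is
\[
 G_f\,\eta=B(\bu,\eta)+Q_{ff}(\eta,A\bu)+2Q_{ff}(f',A\eta)+Q_f^2A\eta .
\]
This cannot depend on $f'$, so
$B(\xi,\eta)=-2Q_{ff}(\xi,A\eta)-Q_{ff}(\eta,A\xi)$. The first claim follows.

If $\det A\ne0$, then $Q_{ff}$ is constant, as in \eqref{prod}. So $Q$ is a
polynomial of degree at most two. Up to a function of $\varphi$, the function $G$
is then a polynomial in $f$ of degree at most three. In the same way \eqref{e2}
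shows that $k-\alpha(A\bu)$ has degree at most two. Give $\partial^j\varphi$ the
weight $j$. The parts of $\bu,M,k$ of the top weights $2,3,2$ satisfy \eqref{e1}
and \eqref{e2}.
\end{proof}

\section{The links of the two-component KdV type systems}

Let $N=2$. If $A=0$, then every link is trivial by \eqref{partner}. If $A\ne0$,
Lemma~\ref{ass} applies. A two-dimensional commutative associative algebra with a
character is $\CC\oplus\CC$, or $\CC[z]/(z^2)$, or the sum of $\CC$ and a line
with zero product. Theorem~\ref{list}(iii) now gives the following.

\begin{corollary}\label{two}
A two-component system \eqref{kdv} has a nontrivial link if and only if a linear
change of the fields brings it to one of the forms
\begin{align}
 U_{1,t}&=J(U_1)h_1,& U_{2,t}&=J(U_2)h_2;\label{I}\\
 U_{1,t}&=J(U_1)h_1,& U_{2,t}&=J(U_1)h_2+2U_2h_1'+U_2'h_1;\\
 U_{1,t}&=J(U_1)h_1,& U_{2,t}&=h_2''',
\end{align}
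where $h_i=A_{i1}U_1+A_{i2}U_2$ are arbitrary linear forms with $h_1\neq0$.
\end{corollary}

For \eqref{I} and $\alpha=\chi_1$ put $a=e^{\varphi_1}$ and
$c=e^{\varphi_2-\varphi_1}$. Then $U_1=\rho$, $U_2=\rho+a^2\sigma$, and
\eqref{partner} reads $a_t=a^2h_{1,x}$, $c_t=(ac(h_2-h_1))_x$. This is the family
\eqref{fam} with
\begin{equation}\label{kap}
 \kappa_1=A_{11}+A_{12},\quad \kappa_2=A_{12},\quad
 \kappa_3=A_{21}+A_{22}-\kappa_1,\quad \kappa_4=A_{22}-A_{12}.
\end{equation}
For $\alpha=\chi_2$ the indices 1 and 2 of $A$ are exchanged.

\begin{proof}[Proof of Theorem \ref{five}(i), (ii)]
Substitution shows that the four systems have the form \eqref{I}, with
\begin{equation}\label{data}
\begin{aligned}
 \eqref{HS}:&\quad U_{1,2}=2(u\pm v),&
 A&=\tfrac12\begin{pmatrix}-1&3\\3&-1\end{pmatrix},\\
 \eqref{DS}:&\quad U_{1,2}=v\pm u/\sqrt3,&
 A&=\tfrac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\\
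 \eqref{F4}:&\quad U_1=u-\tfrac13v,\ \ U_2=2u-\tfrac43v,&
 A&=\tfrac12\begin{pmatrix}8&-3\\12&-4\end{pmatrix},\\
 \eqref{F5}:&\quad U_1=\tfrac13u,\ \ U_2=-\tfrac23v,&
 A&=\tfrac12\begin{pmatrix}8&-3\\-12&2\end{pmatrix}.
\end{aligned}
\end{equation}
Except for \eqref{DS}, the matrix $A$ is invertible. So the multiplication is
unique and the ordinary links are $\chi_1$ and $\chi_2$.

The same is true for \eqref{DS}. Let $e_1,e_2$ be the basis with coordinates
$u,v$. Formula \eqref{prod} gives $e_1^2=\frac13e_2$ and $e_1\circ e_2=e_1$. The
multiplication by $e_1$ is invertible, so associativity forces $e_2^2=e_2$. The
equation $\beta=0$ reads $\alpha(\xi\circ e_1)=\alpha(\xi)\alpha(e_1)$. Its
nonzero solutions are $\alpha(e_2)=1$, $\alpha(e_1)=\pm1/\sqrt3$, which are the
two characters.

Formula \eqref{kap} now gives the table \eqref{tab}. We compare \eqref{data} with
Theorem~\ref{list}(ii), for both numberings of the characters. The system
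\eqref{F4} has no exceptional link. The systems \eqref{HS}, \eqref{DS},
\eqref{F5} have one each, with $\alpha=(-\frac12,-\frac12)$, $(-1,-1)$,
$(-1,-\frac12)$ respectively.

The first and the last of these are known. Write $F=(F_1,F_2)$ in \eqref{miu}.
The Miura map of \cite{sak} takes the form $U_i=f_i'-\frac12f_i^2$ for
$f_{1,2}=-(F_1\pm2F_2)$, so $F_1=-\frac12(f_1+f_2)$. The map (34) of \cite{pop}
takes this form for $f_1=-\frac12(F_1+3F_2)$, $f_2=3F_2-F_1$, so
$F_1=-f_1-\frac12f_2$.

For the exceptional link of \eqref{DS} put $\ln a=-\varphi_1-\varphi_2$ and
$b=\frac12(\varphi_1-\varphi_2)$. Then $h_1=-h_2=b''+\frac12a_xb'$ and
$k=-(b')^2$, and \eqref{partner} becomes
\[
 a_t=-a^2(a^2b_x^2)_x,\qquad b_t=a^{3/2}(a^{3/2}b_x)_{xx}+a^3b_x^3 .
\]
For $w_{1,2}=a^{3/2}e^{\mp b}$ this is $w_{1,t}=-w_1^2(w_2b_x)_{xx}$,
$w_{2,t}=w_2^2(w_1b_x)_{xx}$, which is \eqref{ds3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}(iv)]
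For the Ito system $Ae_2=0$ and $B(e_2,e_2)=3e_1$. By Proposition~\ref{anyQ}
there is no link, even if $Q$ is allowed to be arbitrary.

Apply \eqref{rec} to \eqref{itohd} with $k=\rho-\frac32a^2b_x^2+\frac32$, and put
\begin{equation}
 u=F_1'-\tfrac12F_1^2-\tfrac32F_2^2+\tfrac12,\qquad v=F_2 .
\end{equation}
Then $k=u+1$ and $q_t=(k-1)q'=uv$, so $v_t=(uv)'$. From $p_t=kp'$ we get
$F_{1,t}=\partial(\partial+F_1)k$. Hence the function
$U=F_1'-\frac12F_1^2=u+\frac32v^2-\frac12$ satisfies
\[
 U_t=J(U)k=u'''+3uu'+3vv'+3v(uv)' .
\]
Since $U_t=u_t+3v(uv)'$, we obtain \eqref{Ito}.
\end{proof}

We treat all symmetrical systems at once, so the twelve systems of \cite{fours2}
need not be examined separately. In the variables $s=u+v$, $d=u-v$ a symmetrical
system is invariant under $d\to-d$. It therefore has the form
\begin{equation}\label{sym}
 s_t=\delta_1s'''+\gamma_1ss'+\gamma_2dd',\qquad
 d_t=\delta_2d'''+\gamma_3sd'+\gamma_4ds' .
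\end{equation}

\begin{corollary}\label{symm}
The system \eqref{sym} has a nontrivial link if and only if, after a rescaling of
$s$, it is either
\begin{equation}\label{symfam}
\begin{aligned}
 s_t&=\delta_1(s'''+3ss')+3\varepsilon\delta_2\,dd',\\
 d_t&=\delta_2d'''+(\delta_1+2\delta_2)sd'+(2\delta_1+\delta_2)ds'
\end{aligned}
\end{equation}
with $(\delta_1,\varepsilon\delta_2)\ne(0,0)$, or the uncoupled pair
$s_t=\delta_1(s'''+3ss')$, $d_t=\delta_2d'''$ with $\delta_1\ne0$.
\end{corollary}

\begin{proof}
Suppose there is a nontrivial link. Then $A\neq0$, the algebra is associative,
and $\chi A\ne0$ for some character $\chi$. In the basis with coordinates $s,d$,
condition (a) reads
\begin{gather*}
 3\delta_1e_1^2=\gamma_1e_1,\qquad 3\delta_2e_2^2=\gamma_2e_1,\\
 (\delta_1+2\delta_2)\,e_1\circ e_2=\gamma_3e_2,\qquad
 (2\delta_1+\delta_2)\,e_1\circ e_2=\gamma_4e_2 .
\end{gather*}
Hence $e_1\circ e_2=\mu e_2$ for some $\mu$.

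If $\gamma_2\ne0$, then $e_2^2=\varepsilon e_1$ with $\varepsilon\delta_2\ne0$.
Associativity gives $e_1^2=\mu e_1$, and $\mu\ne0$ because the algebra is not
nilpotent. Rescaling to $\mu=1$ we get \eqref{symfam}.

If $\gamma_2=0$, then $(Ae_2)^2=0$, so $\chi(Ae_2)=0$ and $\chi(Ae_1)\ne0$. Thus
$\delta_1\ne0$, and after rescaling $e_1^2=e_1$. Associativity gives $\mu^2=\mu$.
The value $\mu=1$ gives \eqref{symfam} with $\varepsilon=0$, and $\mu=0$ gives
the uncoupled pair.

Conversely, the algebras $e_1^2=e_1$, $e_1\circ e_2=\mu e_2$,
$e_2^2=\varepsilon e_1$ are associative for $\mu=1$ and for $\mu=\varepsilon=0$.
The character $\chi(e_1)=1$, $\chi(e_2)=\sqrt\varepsilon$ gives a nontrivial
link.
\end{proof}

The symmetrical system reached in \cite{pop} is the case $\delta_2=-2\delta_1$,
$\varepsilon\ne0$ of \eqref{symfam}. Up to scaling it is \eqref{HS}. The systems
\eqref{sym} with $\gamma_2=0$ and $\delta_1\gamma_1\ne0$ are triangular, and they
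always have a weaker connection with the HD equation. The scalar link applied to
$s$ alone, with $d$ left unchanged, relates them to the HD equation together with
a linear equation for $d$.

\section{The Lax representations of the generalized Harry Dym systems}

We now prove Theorem~\ref{five}(iii). We first write factorized Lax operators for
the KdV systems. Then we pass to the Dym hierarchy by a gauge and a reciprocal
transformation, in the manner of \cite{or,pop}. The Lax pairs on the KdV side are
not claimed as new. The products go back to \cite{ds,ds2}; see \cite{sok} for
quotients of differential operators and \cite{wang} for the integrability of
Foursov's system.

Let $L_2(U)=\partial_y^2+\frac12U$, $L_3(U)=J(U)$ and $L_{-m}=L_m^{-1}$. For
$U=\phi''-\frac12(\phi')^2$ and $m=\pm2,\pm3$ we have the classical factorization
\begin{equation}\label{bol}
 L_m(U)=e^{(m+1)\phi/2}\,(e^{-\phi}\partial_y)^m\,e^{(m-1)\phi/2}.
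\end{equation}
For $m=2,3$ and a constant $\tau$ put
\[
 R_m(U,h)=\tau\,\partial_y^{3-m}L_m+h\partial_y-\tfrac{m-1}2h',\qquad
 S_m(U,h)=\tau L_m\partial_y^{3-m}+h\partial_y+\tfrac{m+1}2h' .
\]
Then $S_m=-R_m^\dagger$. In $S_mL_m-L_mR_m$ the terms with $\tau$ cancel. The
rest equals $\frac12Jh$ for $m=2$ and $2(Jh)\partial_y+(Jh)'$ for $m=3$. So
$U_t=J(U)h$ is equivalent to
\begin{equation}\label{tri}
 L_{m,t}=S_mL_m-L_mR_m .
\end{equation}

Take $h_1,h_2$ from \eqref{data} and $\tau$ from \eqref{tab}. We write $R_m^{(i)}$
and $S_m^{(i)}$ for the operators with the arguments $U_i,h_i$. Then
\begin{align*}
 \eqref{HS}:&\quad R_2^{(1)}=S_2^{(2)}
 =4\partial_y^3+\tfrac32(U_1+U_2)\partial_y+\tfrac34(3U_1-U_2)',\\
 \eqref{DS}:&\quad R_3^{(1)}=S_3^{(2)}
 =-\tfrac12\big(\partial_y^3+(U_1+U_2)\partial_y+(2U_1-U_2)'\big),\\
 \eqref{F4}:&\quad R_3^{(1)}=R_2^{(2)}
 =\partial_y^3+\tfrac32(4U_1-U_2)\partial_y-\tfrac32(2U_1-U_2)',\\
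 \eqref{F5}:&\quad R_3^{(1)}=S_2^{(2)}
 =-5\partial_y^3-\tfrac32(4U_1+U_2)\partial_y-\tfrac32(6U_1-U_2)' .
\end{align*}
These equalities, their adjoints and \eqref{tri} give
\begin{equation}\label{lax}
 L_t=[R_m^{(1)},L],\qquad L=L_n(U_2)L_m(U_1),
\end{equation}
for every row of \eqref{tab}. In the fourth and sixth rows $U_1$ and $U_2$ are
exchanged.

Put $g_1=e^{(m-1)\varphi_1/2}$ and $\widehat L=g_1Lg_1^{-1}$. We use
$\varphi_{i,t}=h_i'+f_ih_i$ and \eqref{rec}. At fixed $x$, equation \eqref{lax}
becomes
\begin{equation}\label{C}
 \widehat L_t=[C,\widehat L],\qquad
 C=\tau g_1\partial_y^{3-m}L_m(U_1)g_1^{-1}+(h_1-k)\partial_y .
\end{equation}
The operator $L$ is monic and has no term of order $m+n-1$. So
$L^{3/(m+n)}-\partial_y^3$ has order at most one, and therefore
\begin{equation}\label{ord}
 \operatorname{ord}\big(C-\tau\widehat L^{3/(m+n)}\big)\le1 .
\end{equation}

Consider first the ordinary links. Here $k=h_1$, $e^{\varphi_1}=a$ and
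$e^{\varphi_2}=ac$. By \eqref{bol} the operator $\cL=\widehat L$ is
\begin{equation}\label{Lord}
 \cL=a^{(m+n)/2}\,\Lambda_n\,a^{(m+n)/2}\,\partial_x^m,
\end{equation}
where $\Lambda_2=\partial_x^2+\frac12\sigma$,
$\Lambda_3=\partial_x^3+2\sigma\partial_x+\sigma_x$ and
$\Lambda_{-n}=\Lambda_n^{-1}$. Moreover $C=\tau a^3\partial_x^3$ for $m=3$, and
$C=\tau a^{3/2}\partial_xa^{3/2}\partial_x^2$ for $m=2$. In both cases $C$
contains only $\partial_x^2$ and $\partial_x^3$, so \eqref{C} and \eqref{ord}
give \eqref{dym}. The field $c$ enters \eqref{Lord} through $\sigma$, so the Lax
equation describes the evolution of $a$ and $\sigma$. For example, the first
partner of Foursov's system \eqref{F4} has the representation
\begin{equation}
 \cL=a^{1/2}\big(\partial_x^2+\tfrac12\sigma\big)^{-1}a^{1/2}\partial_x^3,\qquad
 \cL_t=[a^3\partial_x^3,\cL].
\end{equation}

Consider next the three exceptional links. Here $m,n\in\{2,3\}$ and
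$a=(g_1g_2)^{-1}$, where $g_2=e^{(n-1)\varphi_2/2}$. With
$w_i=ae^{-\varphi_i}$, formula \eqref{bol} gives
$\widehat L=\partial_x\cL\,\partial_x^{-1}$, where
\begin{equation}\label{Lexc}
 \cL=(w_2\partial_x)^{n-1}\partial_x\,(w_1\partial_x)^{m-1}\partial_x .
\end{equation}
Since $R_m^{(1)}=S_n^{(2)}$ and $a_t|_y=(ka)'$, the operator $C$ can also be
written as the composition
\[
 C=a^{-1}\big(\tau g_2^{-1}L_n(U_2)\partial_y^{3-n}g_2+\partial_y(h_2-k)\big)a .
\]
By \eqref{bol} this is $C=\partial_xD$, with
\[
 D=\tau(e^{-\varphi_2}\partial_y)^{n-1}g_2\,\partial_y^{3-n}g_2a+(h_2-k)a .
\]
Formula \eqref{C} shows that $C(1)=0$, so the differential function $D(1)$ is a
constant. It vanishes for constant $\varphi$, hence $D(1)=0$. Thus
$\partial_x^{-1}C\partial_x=D\partial_x$ contains only $\partial_x^2$ and
$\partial_x^3$, and \eqref{dym} again follows from \eqref{C} and \eqref{ord}.
This completes the proof of Theorem~\ref{five}.

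For $(m,n)=(2,2)$ and $(2,3)$, formula \eqref{Lexc} gives the fourth and fifth
order differential operators of \cite{pop03,pop}. For the system \eqref{ds3} it
gives $\cL=w_2\partial_xw_2\partial_x^2w_1\partial_xw_1\partial_x^2$.

The system \eqref{itohd} has instead an energy-dependent Schr\"odinger problem,
of the general type studied by Antonowicz and Fordy \cite{af}:
\begin{equation}
 \psi_{xx}=W\psi,\qquad \psi_t=\lambda\big(a\psi_x-\tfrac12a_x\psi\big),\qquad
 W=\frac\lambda4\Big(\frac1{a^2}+\frac{3b_x^2}{1+\lambda}\Big).
\end{equation}
Indeed, the compatibility condition $W_t=\lambda(-\frac12a_{xxx}+2Wa_x+W_xa)$ is
\[
 (a^{-2})_t+\frac{3(b_x^2)_t}{1+\lambda}
 =-2a_{xxx}+\Big(1-\frac1{1+\lambda}\Big)\,6b_x(ab_x)_x .
\]
For $b_x\ne0$ it holds for all $\lambda$ exactly when $a$ and $b_x$ evolve
according to \eqref{itohd}.

\section{Concluding remarks}

We have found all systems \eqref{kdv} which are linked with a generalized HD
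system in the sense of Sakovich and Popowicz, and we have given the HD systems in
closed form. Each of the five systems \eqref{HS}--\eqref{F5} is now connected
with a generalized HD equation that has a Lax representation. For a symmetrical
system the existence of a link is decided by comparing its coefficients with
Corollary~\ref{symm}.

The matrix $A$ in \eqref{I} is arbitrary, so an ordinary link should not be taken
as a sign of integrability. Exceptional links are much more restrictive. Among
two-component systems without a closed scalar KdV equation they select exactly
\eqref{HS}, \eqref{DS} and \eqref{F5}, up to linear changes and a scaling of
time. In the seven cases of Theorem~\ref{list} the numbers
$(1,-\alpha_1,\dots,-\alpha_r)$ are proportional to the labels of the affine
Dynkin diagrams $A_1^{(1)}$, $C_2^{(1)}$, $D_3^{(2)}$, $A_4^{(2)}$, $B_3^{(1)}$,
$A_5^{(2)}$ and $D_4^{(1)}$, as the theory of \cite{ds2} suggests, although no
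Lie algebra was used in the proof. We have not determined which members of the
three- and four-component families are integrable. The classification of chains
with $\det P=0$, such as the one found for the Ito system, also remains open.

\end{document}
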